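# Ridge regression and minimax estimation over spheres: a sharp bound for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the linear model with Gaussian errors, the maximal risk over a sphere of the best generalized ridge estimator is the expected trace of a Gaussian posterior covariance matrix. We prove that no estimator improves on this risk by more than the expected largest eigenvalue of that matrix. The bound holds for every fixed or random design, every sample size and every radius, and its constant is optimal in each dimension $d\ge2$. For Gaussian predictors it removes the condition number from the main inequality of Dicker (2016), and we determine the asymptotic minimax risk in every regime with $d\to\infty$. Ridge regression is asymptotically minimax, in ratio and uniformly in the radius, if and only if $|n-d|\to\infty$. When it fails, the minimax risk is governed by the hard edge of the Wishart spectrum.

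## 1. Introduction

Suppose that a response $y\in\mathbb R^n$ and an $n\times d$ design matrix $X$ are observed, where
$$
y=X\beta+\varepsilon,\qquad \varepsilon\sim N(0,I_n)\ \text{ independent of }X. \tag{1}
$$
For standard Gaussian $X$, Dicker [5] bounded the difference between the risk of ridge regression and the minimax risk over a sphere. This paper gives a version of that inequality with the best constant and with no assumption on $X$. It also identifies exactly when ridge regression is asymptotically minimax in Dicker's model.

### 1.1. Statement of problem

Throughout, $n\ge1$, $d\ge2$ and $\tau>0$. Let $S=S^{d-1}(\tau)$ and $\mathbb B$ be the centered sphere and ball of radius $\tau$ in $\mathbb R^d$. The risk $R(\hat\beta,\beta)=E_\beta\|\hat\beta-\beta\|^2$ averages over both $X$ and $\varepsilon$. The minimax risks are
$$
r(\tau)=\inf_{\hat\beta}\sup_{\beta\in S}R(\hat\beta,\beta),\qquad
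\bar r(\tau)=\inf_{\hat\beta}\sup_{\beta\in\mathbb B}R(\hat\beta,\beta). \tag{2}
$$
Put $\lambda=d/\tau^2$. The oracle ridge estimator is $\hat\beta_r=(X^TX+\lambda I)^{-1}X^Ty$, and we write
$$
R_r(\tau)=E\operatorname{tr}(X^TX+\lambda I)^{-1}.
$$
The positive eigenvalues of $X^TX$ are $\mu_1\le\dots\le\mu_m$, with $\mu_1=\infty$ if $X=0$. For matrices, $\|\cdot\|$ is the operator norm. The letter $K$ denotes absolute constants.

### 1.2. Overview of results

*Section 2: Arbitrary designs.* The main result is Theorem 1. For each centered Gaussian prior with $E\|\beta\|^2=\tau^2$, it provides a prior on $S$ whose Bayes risk is smaller by at most the posterior variance of one Gaussian coordinate. The same prior works for all design matrices. This gives the minimax bound stated in the abstract.

*Section 3: Gaussian predictors.* If $d$ and $|n-d|+d/\tau$ tend to infinity, then $r(\tau)$ and $R_r(\tau)$ are both equivalent to the Marčenko–Pastur formula (Theorem 3). Theorem 4 covers the remaining regimes. For example, if $n=d\to\infty$ and $\tau/d\to\infty$, then
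$$
r(\tau)/R_r(\tau)\to \tfrac2\pi E\operatorname{sech}(g_1g_2)<\tfrac2\pi,
$$
where $g_1,g_2$ are independent standard normal variables.

The proofs are collected in three appendices.

### 1.3. Relationship to existing work

For $X^TX$ a fixed multiple of the identity, Marchand [11, Theorem 3.1] proved that $r(\tau)\ge(1-1/d)R_r(\tau)$. Dicker combined this with Brown's identity and Stam's inequality. For standard Gaussian $X$ and $n>2$, his Theorem 2 states that
$$
R_r(\tau)-r(\tau)\le\frac1mE\Big[\frac{\mu_m}{\mu_1}\sum_{j=1}^m\frac1{\mu_j+\lambda}\Big]
+\frac{2(d-n)_+}{\tau^2(n-2)}E\sum_{j=1}^m\frac1{(\mu_j+\lambda)^2}. \tag{3}
$$
The right side is infinite when $|n-d|\le1$. When $d/n\to1$, Corollary 3 of [5] gives asymptotic minimaxity for bounded $\tau$, without a rate.

Comparisons of linear and minimax risk in sequence models go back to Pinsker [15] and Donoho, Liu and MacGibbon [6]. For general random designs, Mourtada [12] found the unconstrained minimax risk. The closest result for general designs is due to Pathak, Wainwright and Xiao [14], who treat ellipsoids. They introduced the functional $\Phi$ used below and showed that it determines the minimax risk within a factor of $4$. They also have a refined factor, which for isotropic priors tends to one more slowly than $d^{-1/2}$. Their lower bounds concern solid ellipsoids and do not apply to spheres.

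Our priors are Bingham distributions [2]. We view their normalizing constants as densities of quadratic forms, as in Kume and Wood [10]. The lower bound adds observations continuously and integrates the resulting decrease in Bayes risk. This device is familiar from the study of minimum mean-square error [9] and from stochastic localization [7]. The steps particular to this paper are the choice of the added observations (Lemma A.2) and the construction of the prior (Lemmas A.4 and A.5).

### 1.4. Distributional assumptions

In Section 2, the law of $X$ is known but arbitrary. It may be a point mass, and no moment, rank or independence condition is imposed. In Section 3, the entries of $X$ are independent $N(0,1)$ variables, which we call the *Gaussian design*. The radius and the error variance are always known.

## 2. Ridge regression with an arbitrary design

### 2.1. The oracle generalized ridge estimator

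For a positive semidefinite matrix $\Omega$, define
$$
L_\Omega=\Omega X^T(X\Omega X^T+I)^{-1},\qquad \hat\beta_\Omega=L_\Omega y,\qquad C_\Omega=\Omega-L_\Omega X\Omega. \tag{4}
$$
Then $\hat\beta_\Omega$ and $C_\Omega$ are the posterior mean and covariance under the prior $N(0,\Omega)$. If $\Omega$ is invertible, $C_\Omega=(X^TX+\Omega^{-1})^{-1}$. Let
$$
\Phi(\tau)=\max\{E\operatorname{tr}C_\Omega:\ \Omega\succeq0,\ \operatorname{tr}\Omega=\tau^2\},
$$
and let $\Omega_*$ be a maximizer. One exists by compactness and bounded convergence.

**Proposition 1.** *The maximal risk of $\hat\beta_{\Omega_*}$ equals $\Phi(\tau)$ over both $S$ and $\mathbb B$. No estimator of the form $L(X)y$ has smaller maximal risk.*

The upper bound is due to Pathak, Wainwright and Xiao [14]. A short proof is included in Appendix A.

### 2.2. Optimality up to one coordinate

**Theorem 1.** *Let $\Omega\succeq0$ have trace $\tau^2$. There is a prior $\pi$ on $S$, depending only on $\Omega$, such that for every $n$ and every fixed $n\times d$ matrix $X$,*
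$$
\inf_{\hat\beta}\int R(\hat\beta,\beta)\,d\pi(\beta)\ \ge\ \operatorname{tr}C_\Omega-\|C_\Omega\|. \tag{5}
$$
*Consequently, for every law of $X$,*
$$
\Phi(\tau)-E\|C_{\Omega_*}\|\ \le\ r(\tau)\ \le\ \bar r(\tau)\ \le\ \Phi(\tau). \tag{6}
$$

For fixed designs of full column rank, the bound is explicit.

**Corollary 1.** *Suppose that $X$ is fixed and that $\Sigma=(X^TX)^{-1}$ exists. Then*
$$
\Big(1-\frac{\|\Sigma\|}{\operatorname{tr}\Sigma}\Big)\frac{\tau^2\operatorname{tr}\Sigma}{\tau^2+\operatorname{tr}\Sigma}
\le r(\tau)\le\frac{\tau^2\operatorname{tr}\Sigma}{\tau^2+\operatorname{tr}\Sigma}.
$$

To see this, take $\Omega=\tau^2\Sigma/\operatorname{tr}\Sigma$. Then $C_\Omega=\tau^2\Sigma/(\tau^2+\operatorname{tr}\Sigma)$, and $\hat\beta_\Omega$ is a multiple of least squares with constant risk $\operatorname{tr}C_\Omega$ on $S$. The case $\Sigma\propto I$ is Marchand's inequality.

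### 2.3. Symmetric designs and sharpness

Under a mild symmetry, ordinary ridge regression is the best linear estimator, and the null space of $X$ can be dropped from the error term.

**Theorem 2.** *Suppose that the law of $X$ is invariant under permutations and sign changes of its columns. Then $\hat\beta_r$ has constant risk $R_r(\tau)=\Phi(\tau)$ on $S$, and*
$$
0\le R_r(\tau)-r(\tau)\le E\,\frac1{\mu_1+\lambda}. \tag{7}
$$

This covers all designs with i.i.d. symmetric entries. It implies (3), because for every matrix
$$
\frac1m\frac{\mu_m}{\mu_1}\sum_{j=1}^m\frac1{\mu_j+\lambda}\ge\frac{\mu_m}{\mu_1(\mu_m+\lambda)}\ge\frac1{\mu_1+\lambda}.
$$

**Proposition 2.** *For the Gaussian design and each fixed $d\ge2$,*
$$
\lim_{n\to\infty}\ \liminf_{\tau\to\infty}\ \frac{R_r(\tau)-r(\tau)}{E(\mu_1+\lambda)^{-1}}=1 .
$$

Thus in no dimension can the error terms in (6) and (7) be multiplied by a constant smaller than one. We do not claim that they are attained for each individual design.

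## 3. Asymptotic minimax risk for Gaussian predictors

For the Gaussian design, $m=n\wedge d$. The relevant parameters are
$$
k=n-d,\qquad \alpha=d/\tau=\sqrt{d\lambda},\qquad \Delta=|k|+\alpha .
$$

### 3.1. The Marčenko–Pastur regime

Let $R_{\rm MP}$ be the positive root of
$$
\lambda R^2+(k+\lambda)R=d. \tag{8}
$$
This is the asymptotic risk formula in Corollary 2 of [5], evaluated at $\rho=d/n$.

**Theorem 3.** *If $\Delta\ge3$, then*
$$
\Big|\frac{R_{\rm MP}}{R_r(\tau)}-1\Big|\le\frac3\Delta,\qquad
0\le1-\frac{r(\tau)}{R_r(\tau)}\le K\Big(\frac1d+\frac1\Delta\Big).
$$

For bounded $\tau$, both relative errors are $O(1/d)$ uniformly in $n$, including $n=d$.

### 3.2. The critical window

It remains to consider fixed $k$ and bounded $\alpha$. Let $\nu_1\le\dots\le\nu_d$ be all the eigenvalues of $X^TX$. By Theorem 1 of Ramírez and Rider [17], $(d\nu_j)_{j\ge1}$ converges in finite-dimensional distributions as $d\to\infty$. The limit $(\Lambda_j)$ consists of $(-k)_+$ zeros followed by the real hard-edge process with parameter $|k|$, whose points are positive and finite.

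The minimax risk is described by the following experiment. Let $\alpha_0\ge0$, and let $\gamma=(\gamma_j)$ be nonnegative and summable with $\alpha_0^2\gamma_j\le1$. Take independent variables $\xi_j\sim N(0,1-\alpha_0^2\gamma_j)$ and $\eta_j\sim N(0,\gamma_j)$, and set
$$
U=\sum_j(2\xi_j\eta_j+\alpha_0\eta_j^2),\qquad
\mathcal M_{\alpha_0}(\gamma)=\sum_jE\operatorname{Var}(\eta_j\mid \xi,U). \tag{9}
$$
Here $\xi$ represents the ridge estimator, $\eta$ its rescaled error, and $U$ the information supplied by the radius.

**Theorem 4.** *Let $d\to\infty$ with $k=n-d$ fixed.*

*(a) Suppose that $d/\tau\to\alpha_0\in(0,\infty)$, and put $\gamma_j=(\Lambda_j+\alpha_0^2)^{-1}$. Then*
$$
\lim\frac{r(\tau)}d=E\mathcal M_{\alpha_0}(\gamma)\ <\ E\sum_j\gamma_j=\lim\frac{R_r(\tau)}d<\infty .
$$

*(b) Suppose that $d/\tau\to0$. Then the two risks have the following asymptotic equivalents.*

| | $R_r(\tau)$ | $r(\tau)$ |
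|---|---|---|
| $k\le-1$ | $-k\tau^2/d$ | $-k\tau^2/d$ |
| $k=0$ | $\pi\tau/2$ | $\tau\,E\operatorname{sech}(g_1g_2)$ |
| $k=1$ | $d\log(\tau/d)$ | $(1+\log2)\,d$ |
| $k\ge2$ | $d/(k-1)$ | $d/k$ |

The unusual constants at $k=0,1$ come from rare designs in which one direction is barely observed. The radius then reveals the magnitude of that coordinate, but not its sign.

**Corollary 2.** *Let $d\to\infty$, with $n$ and $\tau$ varying arbitrarily.*

*(a) We have $r(\tau)/R_r(\tau)\to1$ if and only if there is no subsequence along which $n-d=k$ is constant, $d/\tau\to\alpha_0<\infty$, and either $k\ge0$ or $\alpha_0>0$.*

*(b) We have $\inf_{\tau>0}r(\tau)/R_r(\tau)\to1$ if and only if $|n-d|\to\infty$.*

Every subsequence has a further subsequence along which either $\Delta\to\infty$ or Theorem 4 applies, which gives (a). Part (b) follows from Theorem 3 and from Theorem 4(a) with $\tau=d$.

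This failure is specific to spheres. On $\mathbb B$, apply the van Trees inequality with the squared first Dirichlet eigenfunction as prior density (cf. Bickel [1]). It gives
$$
\bar r(\tau)\ge E\operatorname{tr}\{X^TX+(2j_d/d)^2\lambda I\}^{-1},
$$
where $j_d\sim d/2$ is the first positive zero of the Bessel function $J_{d/2-1}$. Hence $\bar r(\tau)\sim R_r(\tau)$ whenever $d\to\infty$. Corollary 2 therefore also characterizes when the sphere and the ball have equivalent minimax risks.

## Appendix A

This appendix proves the results of Section 2.

### A.1. A lower bound for Bingham priors

Let $\sigma$ be surface measure on $S$. For a positive continuous function $f$ on $\mathbb R^d$ and $a\in\mathbb R$, put
$$
\phi[f](a)=\frac{\tau\int_{\mathbb B}e^{-a(\tau^2-\|\beta\|^2)/2}f(\beta)\,d\beta}{\int_Sf\,d\sigma}. \tag{A.1}
$$
This function is smooth and strictly decreasing in $a$, and tends to zero as $a\to\infty$.

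For a symmetric matrix $B$, let $f_B(\beta)=e^{-\beta^TB\beta/2}$ and $\phi_B=\phi[f_B]$. The Bingham distribution $\pi_B$ is the probability measure proportional to $f_B\,d\sigma$.

**Lemma A.1.** *Let $\beta$ have law proportional to $f\,d\sigma$, where $f(\beta)=\exp(h^T\beta-\beta^TA\beta/2)$ and $A$ is symmetric. Let $v$ be a unit vector with $Av=av$ and $v^Th=0$. Then $v^T\beta$ has mean zero and variance $\phi[f](a)$.*

*Proof.* Reflection in $v^\perp$ preserves the law, so the mean is zero. The function $\tilde f(\beta)=e^{-a(\tau^2-\|\beta\|^2)/2}f(\beta)$ is constant in the direction $v$. Hence the vector field $(v^T\beta)\tilde f(\beta)v$ has divergence $\tilde f$. Its outward normal component on $S$ is $(v^T\beta)^2f/\tau$. Apply the divergence theorem. ∎

**Lemma A.2.** *Fix $X$. Let $V$ be an invariant subspace of $B+X^TX$, and let $a_1\le\dots\le a_p$ be the eigenvalues of this matrix on $V$. Under $\pi_B$, the Bayes risk for estimating the orthogonal projection $P_V\beta$ is at least*
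$$
\sum_{i=2}^p\int_{a_i}^\infty\phi_B(t)^2\,dt .
$$

*Proof.* By sufficiency, the Bayes risk depends on a design only through its Gram matrix. Let $v_1,\dots,v_p$ be orthonormal eigenvectors for $a_1,\dots,a_p$. For $t\ge a_1$, let $F(t)$ be the Bayes risk for $P_V\beta$ under a design with Gram matrix
$$
M_t=X^TX+\sum_{i=1}^p(t-a_i)_+v_iv_i^T .
$$
Increasing $t$ amounts to adding observations, so $F$ is nonincreasing. We must bound $F(a_1)$.

Let $V_t=\operatorname{span}\{v_i:a_i\le t\}$ and $p(t)=\dim V_t$. Write $q(Y\mid\beta)$ for the density of the data $Y$ at level $t$. The posterior is proportional to $f_B\,q(Y\mid\cdot)\,d\sigma$. It has the form in Lemma A.1, with $A=B+M_t$ and some $h=h(Y)$.

The matrix $A$ equals $tI$ on $V_t$. Choose, measurably in $Y$, $p(t)-1$ orthonormal vectors in $V_t\cap h^\perp$. Along each of them, the posterior mean is zero and the posterior variance is
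$$
\varphi_t=\phi[f_B\,q(Y\mid\cdot)](t).
$$
The marginal density of $Y$ is $\int_Sf_B\,q(Y\mid\cdot)\,d\sigma/\int_Sf_B\,d\sigma$. Also $\int q(Y\mid\beta)\,dY=1$ for every $\beta\in\mathbb B$. By (A.1) and Fubini's theorem,
$$
E\varphi_t=\phi_B(t).
$$

For $\delta>0$ we have $M_{t+\delta}\succeq M_t+\delta P_{V_t}$. So level $t+\delta$ is at least as informative as $Y$ together with an observation of $\sqrt\delta P_{V_t}\beta$ in independent standard Gaussian noise. In each chosen direction, use the best linear estimator based on this new observation, conditionally on $Y$. It reduces the conditional error from $\varphi_t$ to $\varphi_t/(1+\delta\varphi_t)$. In the remaining directions of $V$, keep the old posterior mean. By Jensen's inequality,
$$
\frac{F(t)-F(t+\delta)}\delta\ge\{p(t)-1\}E\frac{\varphi_t^2}{1+\delta\varphi_t}
\ge\{p(t)-1\}\frac{\phi_B(t)^2}{1+\delta\phi_B(t)} .
$$
Thus $-F'(t)\ge\{p(t)-1\}\phi_B(t)^2$ almost everywhere. Since $F$ is monotone and nonnegative, $F(a_1)\ge\int_{a_1}^\infty(-F')$, which is the claim. ∎

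### A.2. Construction of the prior

Put $x=\tau^2/2$, and let $B=\operatorname{diag}(b_1,\dots,b_d)$. With $u$ uniform on the unit sphere, define
$$
Z_B(s)=\frac{s^{d/2-1}}{\Gamma(d/2)}E\,e^{-s\,u^TBu}\quad(s>0),\qquad Z_B(s)=0\quad(s\le0). \tag{A.2}
$$
This is the density of the image of $(2\pi)^{-d/2}f_B\,d\beta$ under $\beta\mapsto\|\beta\|^2/2$. Its Laplace transform at large $z$ is $\prod_i(b_i+z)^{-1/2}$. In polar coordinates, (A.1) becomes
$$
\phi_B(a)=\int_0^xe^{-av}\,\frac{Z_B(x-v)}{Z_B(x)}\,dv. \tag{A.3}
$$
We will use Prékopa's theorem [16] that marginals of log-concave functions are log-concave.

**Lemma A.3.** *Suppose that $b_1=b_2\le\dots\le b_d$. Then $Z_B$ is log-concave, and $1/\phi_B$ is convex with derivative in $(0,1]$. In particular, $\int_a^\infty\phi_B^2\ge\phi_B(a)$ for all $a$.*

*Proof.* Integrating out the first two coordinates gives, for $s>0$,
$$
Z_B(s)=\frac{e^{-b_1s}}{(2\pi)^{(d-2)/2}}\int_{\beta_3^2+\dots+\beta_d^2\le2s}
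\exp\Big\{-\frac12\sum_{i\ge3}(b_i-b_1)\beta_i^2\Big\}\,d\beta_3\cdots d\beta_d ,
$$
where the integral is $1$ if $d=2$. This is log-concave by Prékopa's theorem.

Fix $a$. For $v\ge0$, let $G_0(v)=e^{-av}Z_B(x-v)/Z_B(x)$ and $G_{j+1}(v)=\int_v^\infty G_j$. All these functions are log-concave. Their values at zero are
$$
G_0(0)=1,\quad G_1(0)=\phi_B(a),\quad G_2(0)=-\phi_B'(a),\quad G_3(0)=\phi_B''(a)/2 .
$$
Log-concavity of $G_2$ and $G_3$ gives $G_0G_2\le G_1^2$ and $G_1G_3\le G_2^2$. At zero, these say that $-\phi_B'\le\phi_B^2$ and $\phi_B\phi_B''\le2(\phi_B')^2$. The assertions follow. ∎

The next lemma splits the repeated eigenvalue. Its proof uses the integral equation for infinitely divisible densities (cf. Yamazato [18]).

**Lemma A.4.** *Let $0<t<b\le b_3\le\dots\le b_d$, and put*
$$
B=\operatorname{diag}(0,b,b_3,\dots,b_d),\qquad B_0=\operatorname{diag}(t,t,b_3,\dots,b_d).
$$
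*If $b\,\phi_{B_0}(b)=2t\,\phi_{B_0}(t)$, then $\phi_B\ge\phi_{B_0}$ everywhere.*

*Proof.* Write $Z=Z_B$, $Z_0=Z_{B_0}$ and $H=Z/Z_0$. By (A.3), it suffices to show that $H$ decreases on $(0,x]$.

Since $\phi_{B_0}(b)<\phi_{B_0}(t)$, the hypothesis gives $b>2t$. By (A.2), $H$ extends smoothly to zero, with $H'(0)=(2t-b)/d<0$.

Differentiating the Laplace transform gives
$$
sZ(s)=\frac12\sum_i\int_0^se^{-b_i(s-v)}Z(v)\,dv .
$$
Differentiating this identity in $s$ gives
$$
sZ'=(d/2-1)Z-w*Z,\qquad w(v)=\frac12\sum_ib_ie^{-b_iv}>0,
$$
where $*$ is convolution on the half-line. The same equation holds for $Z_0$, with the corresponding kernel $w_0$. Subtracting,
$$
sZ_0(s)H'(s)=-\int_0^sw(v)Z_0(s-v)\{H(s-v)-H(s)\}\,dv-H(s)D(s), \tag{A.4}
$$
where $D=(w-w_0)*Z_0$.

We claim that $D\ge0$ on $(0,x]$. The function $(w-w_0)(v)=\frac b2e^{-bv}-te^{-tv}$ changes sign once, from positive to negative, at a point $v_0$. The hypothesis says that $D(x)=0$, so $v_0<x$. For $s\le x$, log-concavity of $Z_0$ shows that $\varrho(v)=Z_0(s-v)/Z_0(x-v)$ is nonincreasing on $[0,x)$. Therefore
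$$
D(s)=\int_0^x(w-w_0)(v)\,Z_0(x-v)\{\varrho(v)-\varrho(v_0)\}\,dv\ge0 .
$$

Suppose that $H'$ had a first zero $s\in(0,x]$. Then $H(s-v)>H(s)$ for $0<v\le s$, so the right side of (A.4) would be strictly negative. This is a contradiction. ∎

**Lemma A.5.** *Let $\omega_1\ge\dots\ge\omega_d>0$ have sum $\tau^2$. There are $B=\operatorname{diag}(b_1\le\dots\le b_d)$ and an increasing, convex, $1$-Lipschitz function $\psi:\mathbb R\to\mathbb R$ such that*
$$
\psi(b_i)=\frac1{\omega_i}\quad(1\le i\le d),\qquad
\int_a^\infty\phi_B^2\ge\frac1{\psi(a)}\quad(a\ge b_2).
$$

*Proof.* Let $\bar\omega=(\omega_1+\omega_2)/2$ and $\omega^0=(\bar\omega,\bar\omega,\omega_3,\dots,\omega_d)$. This vector lies in the relative interior of the simplex $\{(\beta_i^2)_i:\beta\in S\}$. Hence
$$
b\mapsto\log\int_S\exp\Big\{-\frac12\sum_ib_i(\beta_i^2-\omega_i^0)\Big\}\,d\sigma
$$
is coercive on $\{\sum_ib_i=0\}$. A minimizer gives a diagonal matrix $B_0$ such that $E\beta_i^2=\omega_i^0$ under $\pi_{B_0}$.

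Write $\phi_0=\phi_{B_0}$. By Lemma A.1, $\phi_0$ takes the value $\omega_i^0$ at the $i$th diagonal entry of $B_0$. Since $\phi_0$ is strictly decreasing,
$$
B_0=\operatorname{diag}(t,t,b_3,\dots,b_d),\qquad t\le b_3\le\dots\le b_d .
$$
If $\omega_1=\omega_2$, take $B=B_0$ and $\psi=1/\phi_0$, and apply Lemma A.3.

Otherwise, define $b_2$ and then $b_1$ by
$$
\phi_0(b_2)=\omega_2,\qquad \omega_1b_1+\omega_2b_2=2\bar\omega t. \tag{A.5}
$$
Then $b_1<t<b_2\le\dots\le b_d$. Let $B=\operatorname{diag}(b_i)$. Subtracting the same multiple of $I$ from $B$ and $B_0$ translates the arguments of $\phi_B$ and $\phi_0$ equally. We may therefore assume that $b_1=0$. Then (A.5) is the hypothesis of Lemma A.4, so $\phi_B\ge\phi_0$. By Lemma A.3, $\int_a^\infty\phi_B^2\ge\phi_0(a)$.

By (A.5), the point $(t,1/\bar\omega)$ is the average of $(b_1,1/\omega_1)$ and $(b_2,1/\omega_2)$ with weights proportional to $\omega_1$ and $\omega_2$. So the secant line of $1/\phi_0$ over $[t,b_2]$ passes through $(b_1,1/\omega_1)$. Let $\psi$ equal this line on $(-\infty,b_2]$ and equal $1/\phi_0$ on $[b_2,\infty)$. By Lemma A.3, $\psi$ has the required properties. ∎

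### A.3. Completion of the proofs

**Proof of Proposition 1.** For $L=L(X)$, let
$$
\mathcal R(L,\Omega)=E\operatorname{tr}\{(I-LX)\Omega(I-LX)^T+LL^T\}.
$$
This is affine in $\Omega$, and equals $R(Ly,\beta)$ at $\Omega=\beta\beta^T$. Its minimum over $L$ is $E\operatorname{tr}C_\Omega$, attained at $L_\Omega$.

For $\beta\in S$, put $\Omega_\delta=(1-\delta)\Omega_*+\delta\beta\beta^T$. Then
$$
\Phi\ge\mathcal R(L_{\Omega_\delta},\Omega_\delta)\ge(1-\delta)\Phi+\delta R(\hat\beta_{\Omega_\delta},\beta).
$$
Thus $R(\hat\beta_{\Omega_\delta},\beta)\le\Phi$, and Fatou's lemma as $\delta\downarrow0$ gives $R(\hat\beta_{\Omega_*},\beta)\le\Phi$. The risk is nondecreasing along rays, so this bound extends to $\mathbb B$.

Conversely, $\Omega_*$ is a convex combination of matrices $\beta\beta^T$ with $\beta\in S$. So every $Ly$ has maximal risk at least $\mathcal R(L,\Omega_*)\ge\Phi$. ∎

**Proof of Theorem 1.** Inequality (5) is trivial if $\Omega$ has rank one. Otherwise, restrict $\beta$ to the range of $\Omega$ and rotate. We may then assume that $\Omega=\operatorname{diag}(\omega_1\ge\dots\ge\omega_d)\succ0$.

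Take $B$ and $\psi$ from Lemma A.5, so that $\psi(B)=\Omega^{-1}$, and let $\pi=\pi_B$. Put $M=X^TX$. For each unit vector $v$, convexity and the Lipschitz bound give
$$
v^T(\Omega^{-1}+M)v\ge\psi(v^TBv)+v^TMv\ge\psi\{v^T(B+M)v\}.
$$
Let $a_i$ and $l_i$ be the eigenvalues of $B+M$ and $\Omega^{-1}+M$, in increasing order. Since $\psi$ is increasing, the Courant–Fischer formula yields $l_i\ge\psi(a_i)$. Also $a_i\ge b_2$ for $i\ge2$. By Lemma A.2 with $V=\mathbb R^d$, the Bayes risk is at least
$$
\sum_{i\ge2}\int_{a_i}^\infty\phi_B^2\ \ge\ \sum_{i\ge2}\frac1{\psi(a_i)}\ \ge\ \sum_{i\ge2}\frac1{l_i}
=\operatorname{tr}C_\Omega-\|C_\Omega\| .
$$
This proves (5). Because $\pi$ does not depend on $X$, we may average over $X$. Taking $\Omega=\Omega_*$ and using Proposition 1 gives (6). ∎

**Proof of Theorem 2.** The matrix $E(X^TX+\lambda I)^{-2}$ commutes with all signed permutations, so it is a multiple of $I$. Hence $\mathcal R(L_{I/\lambda},\Omega)=R_r(\tau)$ for every $\Omega\succeq0$ of trace $\tau^2$. Thus $\hat\beta_r$ has constant risk on $S$, and $\Phi=R_r$.

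Use the uniform prior, $B=0$. By (A.1), $\phi_B(0)=1/\lambda$. Lemma A.3 then gives $\int_a^\infty\phi_B^2\ge1/(a+\lambda)$ for $a\ge0$. By Lemma A.2, the Bayes risk on the row space of $X$ is at least $\sum_{j=2}^m(\mu_j+\lambda)^{-1}$. On the null space the posterior mean is zero, so the Bayes risk there is $(d-m)/\lambda$. Adding these and averaging over $X$ gives (7). ∎

**Proof of Proposition 2.** Let $n\ge d+2$. The least squares error has covariance $I/(n-d-1)$, and $R_r(\tau)\to d/(n-d-1)$ as $\tau\to\infty$.

The radial projection of least squares onto $S$ has constant risk on $S$. Its error is at most twice the least squares error in norm. As $\tau\to\infty$ with $\beta/\tau$ fixed, its error converges to the component of the least squares error orthogonal to $\beta$. By dominated convergence,
$$
\liminf_{\tau\to\infty}\{R_r(\tau)-r(\tau)\}\ge\frac1{n-d-1}.
$$
For fixed $d$, $n/\mu_1\to1$ in probability. The variables $n/\mu_1$ are bounded in $L^2$ for large $n$, by Lemma C.1(a). Hence $nE\mu_1^{-1}\to1$. Together with (7), this proves the claim. ∎

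## Appendix B

This appendix proves the results of Section 3. Put $\kappa=|k|$. Let $W$ be whichever of $X^TX$ and $XX^T$ has size $m$. Then $W=Y^TY$ for a standard Gaussian $(m+\kappa)\times m$ matrix $Y$.

### B.1. Proof of Theorem 3

Let $G=(W+\lambda I)^{-1}$ and $T=\operatorname{tr}G$. Let $T_0$ be the positive root of $\lambda T_0^2+(\kappa+\lambda)T_0=m$. Then
$$
R_r=ET+(d-m)/\lambda,\qquad R_{\rm MP}=T_0+(d-m)/\lambda .
$$
Put $L=\kappa+\lambda+\lambda T_0=m/T_0$. We have $\lambda T_0\le\sqrt{m\lambda}\le\min(L,\alpha)$ and $\alpha\le\sqrt{m\lambda}+\sqrt{\kappa\lambda}\le3L/2$. Hence $L\ge\Delta/3\ge1$.

We use Gaussian integration by parts, as in [13]. The field $Y\mapsto YG$ has divergence $\kappa T+\lambda T^2-\operatorname{tr}WG^2$. Its inner product with $Y$ is $m-\lambda T$, and $\nabla T=-2YG^2$. With $D=T-T_0$, it follows that for every polynomial $f$,
$$
E\{D(L+\lambda T)f(T)\}=E\{f(T)\operatorname{tr}WG^2\}+2E\{f'(T)\operatorname{tr}WG^3\}. \tag{B.1}
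$$
Note that $0\le\operatorname{tr}WG^2\le T$ and $\operatorname{tr}WG^3\le T/(4\lambda)$.

Take $f(T)=D$ in (B.1) and use $|D|\le\lambda D^2+1/(4\lambda)$. This gives $\lambda ED^2\le3ET/(4L)\le ET$. Next take $f=1$, which gives
$$
(L+\lambda T_0)ED=E\operatorname{tr}WG^2-\lambda ED^2 .
$$
Thus $|ED|\le ET/L$. This proves the first inequality of the theorem, and also $R_{\rm MP}\le2R_r$.

For the second inequality, (8) and $\lambda T_0\le\alpha$ give
$$
R_{\rm MP}\ge d/(k_++\lambda+\alpha). \tag{B.2}
$$

If $k\le1$, use $R_r-r\le1/\lambda$ from (7). By (B.2),
$$
\frac1{\lambda R_{\rm MP}}\le\frac{k_+}{\alpha^2}+\frac1d+\frac1\alpha .
$$
This suffices for $k\in\{0,1\}$, where $\alpha\ge2\Delta/3$. For $k<0$, combine it with $\lambda R_{\rm MP}\ge\kappa$.

If $k\ge2$, then (7) and Lemma C.1(c) give $R_r-r\le K/(\lambda+k^2/n)$. Therefore
$$
1-\frac r{R_r}\le K\,\frac{k+\lambda+\alpha}{\alpha^2+k^2d/n}.
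$$
For $k\le d$ we have $d/n\ge1/2$, and the right side is at most $K(1/d+1/\Delta)$. For $k>d$, the denominator is at least $d(\lambda+k/2)$ and $\alpha\le(k+\lambda)/2$, so the right side is at most $K/d$. ∎

### B.2. An equivalent sequence model

For the Gaussian design, $r(\tau)$ equals the Bayes risk under the uniform prior on $S$ [5, Proposition 3(b)]. In this subsection we condition on $X$.

Let $\theta$ be $\sqrt\lambda\,\beta$ written in an eigenbasis of $X^TX$. It is uniform on the sphere of radius $\sqrt d$. Put
$$
\gamma_j^{(d)}=(d\nu_j+\alpha^2)^{-1},\qquad c_j=\alpha^2\gamma_j^{(d)}=\lambda/(\nu_j+\lambda),
$$
with $\gamma_j^{(d)}=0$ for $j>d$. The rescaled ridge estimator $\xi$ is sufficient. It and its rescaled error $\eta$ satisfy
$$
\xi_j=(1-c_j)\theta_j+\sqrt{c_j(1-c_j)}\,z_j,\qquad \eta_j=(\theta_j-\xi_j)/\alpha,
$$
where $z$ is standard normal and independent of $\theta$.

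Let $v_j=E\operatorname{Var}(\eta_j\mid\xi)$, so that $v_j\le E\eta_j^2=\gamma_j^{(d)}$. Averaging over $X$ gives
$$
r(\tau)/d=E\sum_jv_j,\qquad R_r(\tau)/d=E\sum_j\gamma_j^{(d)}. \tag{B.3}
$$
We will use the identity
$$
\theta_j^2-\xi_j^2=c_j\{(2-c_j)\theta_j^2-(1-c_j)z_j^2\}-2\sqrt{c_j}\,(1-c_j)^{3/2}\theta_jz_j. \tag{B.4}
$$
We also use the fact that any fixed number of coordinates of $\theta$ converge in total variation to independent standard normal variables [4].

**Lemma B.1.** *Suppose that $\alpha\to\alpha_0\ge0$ and $\gamma^{(d)}\to\gamma$ in $\ell^1$, with every $\gamma_j>0$. Suppose also that for each $j$, either $\alpha_0^2\gamma_j<1$ or $c_j=1$ for all $d$. Then $\sum_jv_j\to\mathcal M_{\alpha_0}(\gamma)$.*

*Proof.* Since $v_j\le\gamma_j^{(d)}$, it suffices to treat a fixed $j$. The variables $\eta_j$ have bounded fourth moments. Let
$$
U_{d,J}=\sum_{i\le J}(2\xi_i\eta_i+\alpha\eta_i^2)=\alpha^{-1}\sum_{i\le J}(\theta_i^2-\xi_i^2),
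$$
and let $U_J$ be the corresponding partial sum in (9).

*Upper bound.* The variable $U_{d,d}=(d-\|\xi\|^2)/\alpha$ is observed. By (B.4),
$$
E|U_{d,d}-U_{d,J}|\le3\alpha\sum_{i>J}\gamma_i^{(d)}+2\Big(\sum_{i>J}\gamma_i^{(d)}\Big)^{1/2}.
$$
Hence, for each $J$, the vector $(\eta_j,\xi_1,\dots,\xi_J,U_{d,d})$ converges in law to its counterpart in (9). Bounded continuous functions of $U$ and finitely many $\xi_i$ are dense among the square integrable functions of $(\xi,U)$. Using them as estimators gives $\limsup v_j\le E\operatorname{Var}(\eta_j\mid\xi,U)$.

*Lower bound.* Take $J>j$ and reveal $(\theta_i,z_i)_{i>J}$. The only information this gives about the first $J$ coordinates is $\sum_{i\le J}\theta_i^2$. Therefore
$$
v_j\ge E\operatorname{Var}(\eta_j\mid\xi_1,\dots,\xi_J,U_{d,J}).
$$
We claim that $(\eta_j,\xi_1,\dots,\xi_J,U_{d,J})$ converges in total variation. The vector $(\xi_i,\eta_i)_{i\le J}$ does, so we may replace it by its Gaussian limit. Now condition on all its entries except $\eta_J$. Then $U_{d,J}$ is a polynomial in $\eta_J$ of degree at most two, whose coefficients converge to those of an almost surely nonconstant polynomial. The conditional densities converge almost everywhere, and Scheffé's lemma proves the claim.

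Minimum mean-square error is continuous under total variation convergence when the targets have bounded fourth moments. This is immediate for bounded targets, and follows in general by truncation. Thus $\liminf v_j\ge E\operatorname{Var}(\eta_j\mid\xi,U_J)$, computed in the experiment (9).

Finally, condition in (9) on everything except $\eta_{j+1}$. The conditional densities of $U_J$ and $U$ differ by a translation that tends to zero. So $(\eta_j,\xi,U_J)\to(\eta_j,\xi,U)$ in total variation. Letting $J\to\infty$ completes the proof. ∎

The cases $k=0,1$ require a separate analysis of the first coordinate. Put
$$
a=\nu_1/\lambda,\qquad t=\sum_{j\ge2}c_j,\qquad e_1=E\operatorname{Var}(\theta_1\mid\xi)=\alpha^2v_1 .
$$
Then $e_1\le c_1=1/(1+a)$. Define the continuous function
$$
Q(a)=E\operatorname{Var}\big(g_1\ \big|\ |g_1|,\ \sqrt a\,g_1+g_2\big).
$$

**Lemma B.2.** *Assume that $\nu_1>0$ and $d\ge3$.*

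*(a) If $d\to\infty$, $t\to0$ and $a\to a_0<\infty$, then $e_1\to Q(a_0)$.*

*(b) We always have $e_1\le K(c_1^{3/2}+\sqrt{c_1t})$.*

*(c) We have $\int_0^\infty Q(a)\,da=2\log2$ and $\int_0^\infty Q(s^2)\,ds=E\operatorname{sech}(g_1g_2)$.*

*Proof.* Let $\zeta=\sum_{j\ge2}(\theta_j^2-\xi_j^2)$. For $j\ge2$ we have $E(\theta_j^4\mid\theta_1)\le4$. Hence (B.4) gives
$$
E(\zeta^2\mid\theta_1)\le K(t+t^2). \tag{B.5}
$$

(a) Both $\sqrt a\,\theta_1+z_1$ and $\theta_1^2+\zeta=d-\sum_{j\ge2}\xi_j^2$ are observed. Using bounded continuous functions of them as estimators gives $\limsup e_1\le Q(a_0)$. Revealing $\theta_2,\dots,\theta_d$ gives
$$
e_1\ge E\{\theta_1^2\operatorname{sech}^2(a\theta_1^2+\sqrt a\,\theta_1z_1)\}\to Q(a_0).
$$

(b) Since $e_1\le c_1$, we may assume that $t\le c_1\le1/4$. Let $\theta'$ be a conditionally independent copy of $\theta$ given $\xi$. Put $\epsilon=\theta_1-\xi_1$, and define $\epsilon'$ and $\zeta'$ from $\theta'$ in the same way. Then
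$$
e_1=\tfrac12E(\theta_1-\theta_1')^2,\qquad \theta_1-\theta_1'=\epsilon-\epsilon',\qquad \theta_1^2-\theta_1'^2=\zeta'-\zeta .
$$
Fix $s\in(0,1]$. There are three cases:

- If $\theta_1$ and $\theta_1'$ have opposite signs, then $|\theta_1|+|\theta_1'|\le2\max(|\epsilon|,|\epsilon'|)$.
- If both lie in $[-s,s]$, use $(\theta_1-\theta_1')^2\le2\epsilon^2+2\epsilon'^2$.
- Otherwise, $|\theta_1-\theta_1'|\le|\zeta-\zeta'|/\max(|\theta_1|,|\theta_1'|,s)$.

By exchangeability,
$$
e_1\le4E(\epsilon^2;\,|\theta_1|\le2|\epsilon|)+2E(\epsilon^2;\,|\theta_1|\le s)+2E\frac{\zeta^2}{\theta_1^2\vee s^2}.
$$
We have $|\epsilon|\le c_1|\theta_1|+\sqrt{c_1}|z_1|$. On the first event, this forces $|\theta_1|\le2|\epsilon|\le4\sqrt{c_1}|z_1|$. The density of $\theta_1$ is bounded uniformly in $d\ge3$. Together with (B.5), these facts give
$$
e_1\le K(c_1^{3/2}+c_1s+t/s).
$$
Take $s=\sqrt{t/c_1}$.

(c) A uniform sign observed in Gaussian noise at signal-to-noise ratio $s$ has minimum mean-square error $q(s)=e^{-s/2}E\operatorname{sech}(\sqrt s\,g_2)$. Thus $Q(a)=E\{g_1^2q(ag_1^2)\}$.

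The derivative of the mutual information in $s$ is $q(s)/2$ [8], and the information increases from $0$ to $\log2$. Hence $\int Q=\int q=2\log2$. Finally,
$$
\int_0^\infty Q(s^2)\,ds=E|g_1|\int_0^\infty e^{-s^2/2}E\operatorname{sech}(sg_2)\,ds=E\operatorname{sech}(g_1g_2).\qquad∎
$$

### B.3. Proof of Theorem 4

Expectations now include $X$. Suppose that $\alpha_0>0$ or $k\ge0$. Then [17] and the tail bound in Lemma C.1(a) show that $\gamma^{(d)}$ converges in law in $\ell^1$ to $\gamma=((\Lambda_j+\alpha_0^2)^{-1})_j$. By Skorokhod's representation we may take this convergence to be almost sure, so that Lemma B.1 applies.

*Part (a).* Each $\gamma_j^{(d)}$ is at most $\alpha^{-2}$. With Lemma C.1(a), this shows that $\sum_j\gamma_j^{(d)}$ is uniformly integrable. Both limits follow from (B.3).

For strictness, choose $j$ with $\Lambda_j>0$. In the experiment (9),
$$
E(\eta_j\xi_jU)=2\gamma_j(1-\alpha_0^2\gamma_j)>0 .
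$$
So $E(\eta_j\mid\xi,U)$ is not almost surely zero, and $\mathcal M_{\alpha_0}(\gamma)<\sum_j\gamma_j$.

*Part (b), $k\le-1$.* The null space of $X$ gives
$$
\kappa\le\lambda r\le\lambda R_r=\kappa+E\sum_{j=1}^m\frac{\alpha^2}{d\mu_j+\alpha^2}.
$$
The first summand is bounded and tends to zero in probability. The others have total expectation $O(\alpha^2)$, by Lemma C.1(a).

*An identity for $k\ge1$.* We claim that, with $\gamma_j=1/\Lambda_j$,
$$
E\mathcal M_0(\gamma)=1/k. \tag{B.6}
$$
When $\alpha_0=0$, the variable $U$ is linear in $\eta$, so
$$
\mathcal M_0(\gamma)=\sum_j\gamma_j-E_\xi\frac{\sum_j\gamma_j^2\xi_j^2}{\sum_j\gamma_j\xi_j^2}.
$$
This is continuous on the nonzero nonnegative sequences in $\ell^1$.

By block inversion, its value at $(1/(d\mu_j))_{j\le d}$ is $d^{-1}E_u\operatorname{tr}W_u^{-1}$. Here $W_u$ is the compression of $W$ to the orthogonal complement of an independent uniform direction $u$. The matrix $W_u$ is Wishart of dimension $d-1$ with $n$ degrees of freedom, so the diagonal entries of its inverse are distributed as $1/\chi^2_{k+2}$. The value therefore has mean $(d-1)/(dk)$ and is bounded in $L^p$ for $1\le p<3/2$. Letting $d\to\infty$ proves (B.6).

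*Part (b), $k\ge2$.* By Lemma C.1(a), $d^{-1}\operatorname{tr}W^{-1}$ is uniformly integrable. It has mean $1/(k-1)$, dominates $\sum_j\gamma_j^{(d)}$, and has the same limit in law. Hence $R_r/d\to1/(k-1)$. Lemma B.1 and (B.6) give $r/d\to1/k$.

*Preliminaries for $k\in\{0,1\}$.* By Lemma C.1(b), the density of $a=\mu_1/\lambda$ is
$$
\tfrac12\{1+o(1)\}\,\alpha^{k+1}a^{(k-1)/2}\vartheta_d(a),\qquad 1-\alpha^2a\le\vartheta_d(a)\le1, \tag{B.7}
$$
where the $o(1)$ does not depend on $a$. Write $t=\alpha^2\Gamma$, where $\Gamma=\sum_{j\ge2}\gamma_j^{(d)}$.

If $k=1$, Lemma C.1(a) bounds $\Gamma$ in $L^p$ for $1\le p<3/2$.

If $k=0$, interlacing bounds $\mu_2$ below by the smallest eigenvalue of a Wishart matrix with $\kappa=1$. That eigenvalue has density at most $d/2$. Lemma C.1(a) handles the indices $j\ge3$. We obtain $Et=O\{\alpha^2\log(1/\alpha)\}$.

In both cases, Markov's inequality gives $P(t>\delta)=o(\alpha^{k+1})$ for every $\delta>0$. By a subsequence argument, the convergence in Lemma B.2(a) is uniform over bounded $a$. Since $e_1\le1$, it follows that for each fixed $A$,
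$$
\alpha^{-k-1}E(e_1;\,a\le A)\to\frac12\int_0^Aa^{(k-1)/2}Q(a)\,da. \tag{B.8}
$$

*Part (b), $k=0$.* Since $\lambda\tau=\alpha$ and $Et=o(\alpha)$,
$$
r/\tau=Ee_1/\alpha+o(1),\qquad R_r/\tau=Ec_1/\alpha+o(1).
$$
By (B.7), the event $\{a>A\}$ contributes $O(A^{-1/2})$ to each right side. Letting $A\to\infty$ in (B.8) gives $r/\tau\to\int_0^\infty Q(s^2)\,ds$, which is evaluated in Lemma B.2(c). Similarly, $R_r/\tau\to\int_0^\infty(1+s^2)^{-1}ds=\pi/2$.

*Part (b), $k=1$.* The density of $d\mu_1$ at $s$ lies between $(1-s)/2$ and $1/2$. Hence
$$
R_r/d=E(d\mu_1+\alpha^2)^{-1}+O(1)=\log(1/\alpha)+O(1).
$$
For the minimax risk, note that $0\le\sum_jv_j-e_1/\alpha^2\le\Gamma$. Fix $A$ and $\delta>0$, and split $E\sum_jv_j$ over three events.

On $\{a\le A\}$, the contribution tends to $\frac12\int_0^AQ$. This follows from (B.8) and the uniform integrability of $\Gamma$.

On $\{d\mu_1>\delta\}$, the sum is at most $\delta^{-1}+\Gamma$. By Lemma B.1, the contribution tends to $E\{\mathcal M_0(\gamma);\Lambda_1>\delta\}$.

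On $\{a>A,\ d\mu_1\le\delta\}$, Lemma B.2(b) and (B.7) bound the contribution by
$$
KA^{-1/2}+K\,E\big\{(\gamma_1^{(d)}\Gamma)^{1/2}+\Gamma;\ d\mu_1\le\delta\big\}.
$$
The variables $\gamma_1^{(d)}$ have bounded moments of each positive order below $1$. By Hölder's inequality, $(\gamma_1^{(d)}\Gamma)^{1/2}$ is bounded in $L^p$ for $1\le p<6/5$. Since $P(d\mu_1\le\delta)\le\delta/2$, the last expectation tends to zero with $\delta$, uniformly in $d$.

Now let $A\to\infty$ and $\delta\to0$. Lemma B.2(c) and (B.6) give $r/d\to\log2+1$. ∎

## Appendix C

The following Wishart estimates are standard. Parts (b) and (c) follow the calculation of Chen and Dongarra [3, Sections 3 and 4].

**Lemma C.1.** *Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of a standard real $m\times m$ Wishart matrix $W$ with $N=m+\kappa$ degrees of freedom.*

*(a) For $0\le J<m$ and $p\ge1$,*
$$
\Big\|\frac1m\sum_{j>J}\mu_j^{-1}\Big\|_{L^p}\le\|1/\chi^2_{\kappa+J+1}\|_{L^p}.
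$$
*The right side is finite if $p<(\kappa+J+1)/2$. For $p=1$ and $\kappa+J\ge2$, it equals $1/(\kappa+J-1)$.*

*(b) For $m\ge2$, the density $f$ of $\mu_1$ satisfies*
$$
1-ms\le\frac{f(s)}{A_{m,\kappa}\,s^{(\kappa-1)/2}}\le1,\qquad
A_{m,\kappa}=\frac{2^{(\kappa-1)/2}\,\Gamma\{(N+1)/2\}}{\Gamma(m/2)\,\kappa!}.
$$
*In particular, $A_{m,0}\sim\sqrt m/2$ and $A_{m,1}=m/2$.*

*(c) For $m\ge2$ and $\kappa\ge2$, we have $E\mu_1^{-1}\le3e^2N/\kappa^2$.*

*Proof.* (a) Delete $J$ rows of $W$ and the corresponding columns. By interlacing, $\sum_{j>J}\mu_j^{-1}$ is at most the trace of the inverse of the remaining matrix. Each diagonal entry of that inverse is distributed as $1/\chi^2_{\kappa+J+1}$. Apply Minkowski's inequality.

(b) Integrating the joint eigenvalue density over $\mu_2,\dots,\mu_m$ gives
$$
f(s)=A_{m,\kappa}\,s^{(\kappa-1)/2}e^{-s/2}\,E\prod_{i=1}^{m-1}(1-s/\mu_i')_+ .
$$
Here the $\mu_i'$ are the eigenvalues of a Wishart matrix of dimension $m-1$ with $N+1$ degrees of freedom. The constant $A_{m,\kappa}$ is the ratio of the two normalizing constants, computed in [3]. The product lies between $1-s\sum_i1/\mu_i'$ and $1$, and $E\sum_i1/\mu_i'=(m-1)/(\kappa+1)$. Both bounds follow.

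(c) Repeated use of $\Gamma(z+1/2)\le\sqrt z\,\Gamma(z)$ in (b) gives
$$
P(\mu_1\le s)\le\frac{(Ns)^{(\kappa+1)/2}}{(\kappa+1)!}\le(u_0s)^{(\kappa+1)/2},\qquad u_0=\frac{e^2N}{(\kappa+1)^2}.
$$
Therefore $E\mu_1^{-1}\le u_0+\int_{u_0}^\infty(u_0/u)^{3/2}\,du=3u_0$. ∎
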